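\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cF}{{\cal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tM}{\widetilde M}
\newcommand{\tE}{\widetilde E}
\newcommand{\tL}{\widetilde L}
\newcommand{\ts}{\tilde s}
\newcommand{\tz}{\tilde z}
\newcommand{\tu}{\tilde u}
\newcommand{\tm}{\tilde\mu}

\begin{document}

\begin{center}
{\large\bf Sharp Force Bounds For Multi-Charge\\ Einstein-Maxwell-Dilaton Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the long-range force between non-identical static black holes in Einstein-Maxwell-Dilaton theories with any number of Maxwell fields and dilatons, with arbitrary dilaton vectors $\vec a_i$, in any dimension $D\ge4$. We prove upper and lower bounds on the force that are optimal at extremality in every such theory. They depend only on the off-diagonal entries of the matrix $B_{ij}=\vec a_i\cdot\vec a_j+2(D-3)/(D-2)$. In particular, extremal black holes with like charges never repel if and only if none of these entries is negative, and never attract if and only if none is positive. In both cases we find all pairs with vanishing force, and we show that the binding energy has the sign of the force. This extends the sign rule of Cremonini, Cveti\v c, Pope and Saha, recently proved by Zhou for two charges, to any number of charges. It also establishes the expected repulsion between extremal Toda black holes of every rank. When no entry is negative, we show further that any two non-extremal black holes attract, with a strength at least equal to the geometric mean of their self-forces.
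\end{abstract}

\tableofcontents

\section{Introduction}

The Weak Gravity Conjecture \cite{wgc} and the Repulsive Force Conjecture \cite{palti,hrr} compare gravity with the other interactions that act between distant objects. Black holes are a convenient setting for this comparison, since their properties are fixed by the low-energy theory. At the two-derivative level, the force between two copies of one static black hole is understood in general: it vanishes at extremality and is attractive otherwise \cite{heid}. Two \emph{different} black holes may attract or repel \cite{lwz,ccps1}. To decide which, one needs their masses and scalar charges as functions of the gauge charges, and these functions are known only for exceptional couplings.

Cremonini, Cveti\v c, Pope and Saha \cite{ccps2} addressed this problem for the extremal dyons of four-dimensional Einstein-Maxwell-Dilaton (EMD) theory. They reduced the determination of the mass to an ordinary differential equation in the charge ratio. From perturbative and numerical solutions they argued that the force and the binding energy are both positive when the dilaton coupling obeys $a>1$, and both negative when $a<1$. They later found a similar pattern for two Maxwell fields with independent couplings $a$ and $b$ to one dilaton \cite{ccps4}, and found that an axion can spoil the correlation between force and binding energy \cite{ccps3}. The strongest result we know of is due to Zhou \cite{zhou}, who proved the sign rule for the extremal two-charge solutions with $a>0>b$, in all dimensions. This includes the conjecture of \cite{ccps2}.

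Zhou's proof compares two angles as functions of the single charge ratio, and so it is specific to two charges. With more charges the mass obeys a nonlinear partial differential equation (see \cite{wulu} for the self-force and thermodynamics of multi-field theories). Even explicit solutions have not settled the question. For the three-charge $SL(4,\R)$ Toda black holes, repulsion was anticipated in \cite{ccps1} but left without a general proof.

In this paper we treat the whole family of theories
\begin{equation}
{\cal L}=\sqrt{-g}\,\Big(R-\tfrac12(\partial\vec\phi)^2-\tfrac14\sum_{i=1}^N e^{\vec a_i\cdot\vec\phi}\,F_i^2\Big)\label{lag}
\end{equation}
in $D\ge4$ dimensions. The dilaton vectors $\vec a_i\in\R^n$ are arbitrary, and need not be linearly independent. We define
\begin{equation}
B_{ij}=\vec a_i\cdot\vec a_j+\kappa^2\,,\qquad \kappa^2=\frac{2(D-3)}{D-2}\,,\qquad
b_\pm=\max\big(\{0\}\cup\{\pm B_{ij}: i\ne j\}\big)\,.\label{Bdef}
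\end{equation}
Consider two static, spherically symmetric black holes with masses $M$, $\tM$, electric charges $Q_i$, $\tQ_i$ and scalar charge vectors $\Sigma$, $\widetilde\Sigma$. Up to a positive constant, the leading force between them at large separation $r$ is $\cF/r^{D-2}$, where \cite{heid,ccps1}
\begin{equation}
\cF=\sum_i Q_i\tQ_i-\tfrac14\kappa^2M\tM-\Sigma\cdot\widetilde\Sigma\,.\label{force}
\end{equation}
Positive $\cF$ means repulsion. As in the works above we consider like charges, $Q_i,\tQ_i\ge0$, and we allow some of them to vanish.\footnote{The metric and dilatons depend only on the $Q_i^2$, so reversing a relative sign can only lower $\cF$. Our upper bounds therefore hold for charges of any sign. In $D=4$, a magnetic charge for a field with dilaton vector $\vec a$ enters the radial equations and the force exactly like an extra electric charge with dilaton vector $-\vec a$. Dyons are thus included.}

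We shall prove the following statements.
\begin{itemize}
\item[(1)] In every theory (\ref{lag}), any two extremal black holes obey
\begin{equation}
\boxed{\;-b_+\le\frac{4\cF}{M\tM}\le b_-\;}\label{main}
\end{equation}
and both bounds are attained. Hence $\cF\le0$ for all extremal pairs if and only if $B_{ij}\ge0$ for all $i\neq j$, and $\cF\ge0$ for all extremal pairs if and only if $B_{ij}\le0$ for all $i\ne j$.

\item[(2)] In either of these two cases, the force between two extremal black holes vanishes if and only if
\begin{equation}
B_{ij}\,(Q_i\tQ_j-Q_j\tQ_i)=0\qquad\hbox{for all } i,j\,.\label{zero}
\end{equation}

\item[(3)] At arbitrary temperatures, let $\mu=TS$ be the product of temperature and entropy, and let $E=\frac12M-\mu/\kappa^2$. Then $E\ge0$, and in every theory (\ref{lag})
\begin{equation}
-b_+E\tE-\mu\tE-\tm E\;\le\;\cF+\frac{\mu\tm}{\kappa^2}\;\le\;b_-E\tE\,.\label{thermal}
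\end{equation}

\item[(4)] The binding energy of two extremal black holes is an integral of the force along a curve in the space of charges. In the two cases singled out in (1), it has the same sign as the force for every pair.
\end{itemize}

We do not use the differential equation for the mass to bound the force. Instead we compare the radial profiles of the two black holes directly, matching their radii separately for each Maxwell field. The matching is by cumulative integrals, as in the monotone rearrangement of one-dimensional optimal transport \cite{villani}. One choice of matching gives the upper bound, and a different choice gives the lower bound.

Section 2 sets up the radial equations, and section 3 derives the identity on which both bounds rest. Statements (1)--(3) are proved in section 4, which also contains examples, and statement (4) is proved in section 5. An appendix supplies the facts about existence and differentiability that we use.

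\section{Static Black Holes With Many Charges}\label{setup}

The reduction of the static field equations to a Toda-like system is standard \cite{gm,lpx,im,heid}. With $d=D-3$, the solutions take the form
\begin{align}
ds^2&=-e^{2U}dt^2+e^{-2U/d}\,w^{2/d}\Big(\frac{w^2}{d^2}\,d\tau^2+d\Omega_{D-2}^2\Big)\,,\qquad w=\frac{\mu}{\sinh\mu\tau}\,,\nonumber\\
F_i&=2Q_i\,e^{2U-\vec a_i\cdot\vec\phi}\,d\tau\wedge dt\,.
\end{align}
The constant $\mu\ge0$ measures the departure from extremality, and $w=1/\tau$ when $\mu=0$. Spatial infinity is at $\tau=0$, where $\tau\simeq r^{-d}$ and we set $U=0$, $\vec\phi=0$. The horizon is at $\tau=\infty$. We introduce the vectors
\begin{equation}
y=\big(U/\kappa,\,-\tfrac12\vec\phi\,\big)\,,\qquad \alpha_i=(\kappa,\vec a_i)\,,\qquad e_0=(1,\vec 0)
\end{equation}
in $\R^{n+1}$, so that $B_{ij}=\alpha_i\cdot\alpha_j$. With a dot denoting $d/d\tau$, the field equations are
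\begin{equation}
\ddot y=\sum_i\alpha_i\,q_i^2\,,\qquad |\dot y|^2-\sum_iq_i^2=\frac{\mu^2}{\kappa^2}\,,\qquad\hbox{where}\quad q_i(\tau)=Q_i\,e^{\alpha_i\cdot y(\tau)}\,.\label{eom}
\end{equation}
The mass and scalar charges in (\ref{force}) are normalised by
\begin{equation}
-\dot y(0)=\big(\tfrac12\kappa M,\,\Sigma\big)\,.\label{charges}
\end{equation}
In $D=4$ we have $\kappa=1$, and (\ref{force}) has the same form as in \cite{ccps2}. We choose units with $8\pi G=d\,{\rm Vol}(S^{D-2})$. Then $M$ is the ADM mass and $\mu=TS$ (cf.\ \cite{gkk}).

If the horizon has finite non-zero area and the dilatons are finite there, then $U=\log w+O(1)$ at large $\tau$. The $q_i$ are then square integrable, so $\dot y$ has a limit, and this must equal the limit of $y/\tau$. The boundary conditions are therefore
\begin{equation}
y(0)=0\,,\qquad \dot y(\infty)=-\frac{\mu}{\kappa}\,e_0\,.\label{bc}
\end{equation}
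By a \emph{black hole} we shall mean any solution of (\ref{eom}) on $0\le\tau<\infty$ that obeys (\ref{bc}), other than flat space. We call it \emph{extremal} if $\mu=0$. There is exactly one solution for each $(Q_i,\mu)$, and the extremal solution is the $\mu\to0$ limit of the non-extremal ones (see the appendix). The definition covers all extremal solutions with regular horizons. It also covers those whose horizons have zero area or are not smooth \cite{gko,zhou}. None of our arguments needs to distinguish these cases.

The $e_0$ component of (\ref{eom}), together with (\ref{bc}), shows that the quantities
\begin{equation}
p_i(\tau)=\int_\tau^\infty q_i^2\,d\tau'\,,\qquad E_i=p_i(0)\,,\qquad E=\sum_iE_i
\end{equation}
are finite. Integrating (\ref{eom}) once gives
\begin{equation}
-\dot y=\sum_ip_i\,\alpha_i+\frac\mu\kappa\,e_0\,,\qquad \dot q_i=-v_i\,q_i\,,\qquad v_i\equiv\sum_jB_{ij}\,p_j+\mu\,.\label{first}
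\end{equation}
At $\tau=0$ the $e_0$ component is the Smarr relation $E=\frac12M-\mu/\kappa^2$. Thus $E$ is the quantity that appears in (\ref{thermal}), and it is non-negative. Using (\ref{charges}) and (\ref{first}) in (\ref{force}), we obtain
\begin{equation}
\cF+\frac{\mu\tm}{\kappa^2}=\sum_iQ_i\tQ_i-\sum_{i,j}B_{ij}E_i\tE_j-\mu\tE-\tm E\,.\label{force2}
\end{equation}
For two identical black holes, the constraint in (\ref{eom}) gives the known self-force $\cF=-\mu^2/\kappa^2$.

\section{An Identity For Two Black Holes}\label{identity}

The first term on the right of (\ref{force2}) involves the values of the profiles $q_i$ at spatial infinity, while the second involves their integrals. In order to compare the two, we give each Maxwell field of each black hole its own radial coordinate.

For each $i$ with $Q_i>0$, choose a positive continuous function $\zeta_i(\tau)$ on $(0,\infty)$, with $q_i^2/\zeta_i$ integrable at $\tau=0$, and put
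\begin{equation}
\ell_i(\tau)=\int_0^\tau\frac{q_i^2}{\zeta_i}\,d\tau'\,,\qquad L_i=\ell_i(\infty)\le\infty\,.
\end{equation}
If $Q_i=0$ we put $\ell_i\equiv0$ and $L_i=0$. For $0<\ell<L_i$, let $s_i(\ell)$ be the value of $\tau$ at which $\ell_i(\tau)=\ell$, and let $z_i(\ell)=\zeta_i(s_i(\ell))$. For $\ell\ge L_i$ we set $s_i=\infty$ and $z_i=0$. Since $q_j^2\,d\tau=\zeta_j\,d\ell_j$, we have
\begin{equation}
p_j(\tau)=\int_0^\infty z_j(k)\,\one[s_j(k)>\tau]\,dk\,,\qquad 0\le\tau\le\infty\,,\label{prep}
\end{equation}
where $\one[\cdots]$ is 1 if the condition holds and 0 otherwise. In particular $\int z_j\,dk=E_j$, so all the integrals in this section converge absolutely. We make the same definitions, with tildes, for the second black hole, and write $\Lambda_i=\min(L_i,\tL_i)$.

Let $C_{ij}$ be any symmetric matrix. To each field we associate the integral
\begin{equation}
J_i=\sum_jC_{ij}\int_0^{\Lambda_i}\Big[z_i(\ell)\,\tilde p_j(\ts_i(\ell))+\tz_i(\ell)\,p_j(s_i(\ell))\Big]\,d\ell\,,\label{Jdef}
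\end{equation}
and to each ordered pair of fields the integral
\begin{align}
K_{ij}&=\iint_{\Omega_{ij}}\Big[z_i(\ell)\,\tz_j(k)-\tz_i(\ell)\,z_j(k)\Big]\,d\ell\,dk\,,\nonumber\\
\Omega_{ij}&=\big\{(\ell,k)\in(0,\infty)^2:\ s_i(\ell)<s_j(k)\,,\ \ \ts_i(\ell)>\ts_j(k)\big\}\,.\label{Kdef}
\end{align}
One may think of $(i,\ell)$ and $(j,k)$ as labelling two spherical shells of electric field. The region $\Omega_{ij}$ then consists of pairs of shells whose radial order is reversed on passing from one black hole to the other. The identity we need is
\begin{equation}
\boxed{\;\sum_{i,j}C_{ij}E_i\tE_j=\sum_iJ_i+\sum_{i\ne j}C_{ij}K_{ij}\;}\label{id}
\end{equation}

To prove it, note first that the integral in (\ref{Jdef}) may be extended to infinity. Indeed, for $\ell\ge L_i$ both $z_i$ and $p_j(s_i)$ vanish, and similarly for $\ell\ge\tL_i$. We insert (\ref{prep}), and exchange $(i,\ell)$ with $(j,k)$ in the second term. This gives
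\begin{equation}
\sum_{i,j}C_{ij}E_i\tE_j-\sum_iJ_i=\sum_{i,j}C_{ij}\iint z_i(\ell)\,\tz_j(k)\,\Theta_{ij}(\ell,k)\,d\ell\,dk\,,
\end{equation}
where
\begin{equation}
\Theta_{ij}(\ell,k)=1-\one[\ts_j(k)>\ts_i(\ell)]-\one[s_i(\ell)>s_j(k)]\,.
\end{equation}
Where $z_i(\ell)\tz_j(k)\ne0$, the functions $s_i(\ell)$ and $\ts_j(k)$ are finite and strictly increasing. The ties $s_i(\ell)=s_j(k)$ and $\ts_i(\ell)=\ts_j(k)$ therefore occupy a set of measure zero there. Away from the ties,
\begin{equation}
\Theta_{ij}(\ell,k)=\one[(\ell,k)\in\Omega_{ij}]-\one[(k,\ell)\in\Omega_{ji}]\,.
\end{equation}
Exchanging $(i,\ell)$ with $(j,k)$ in the last term produces $\sum_{i,j}C_{ij}K_{ij}$. Finally, $\Omega_{ii}$ is empty because $s_i$ and $\ts_i$ are both non-decreasing. This proves (\ref{id}).

\section{Force Between Non-identical Black Holes}

We now choose the weights $\zeta_i$ so that every $K_{ij}$ is non-negative, and so that each $J_i$ can be compared with $Q_i\tQ_i$. Throughout this section a prime on a function denotes $d/d\ell$.

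\subsection{The lower bound}\label{lowersec}

Take $C_{ij}=B_{ij}$, and $\zeta_i=\tilde\zeta_i=1/\tau$. Then $z_i=1/s_i$ and $\tz_i=1/\ts_i$. On $\Omega_{ij}$ we have $z_i(\ell)>z_j(k)\ge0$ and $\tz_j(k)>\tz_i(\ell)\ge0$, so the integrand in (\ref{Kdef}) is strictly positive. It is also at most $z_i(\ell)\tz_j(k)$. Hence
\begin{equation}
0\le K_{ij}\le E_i\tE_j\,.\label{Klow}
\end{equation}

Next fix $i$ with $Q_i\tQ_i>0$, and suppress this index. For $0<\ell<\Lambda$ define
\begin{equation}
u=s\,q(s)\,,\qquad \tu=\ts\,\tilde q(\ts)\,,\qquad
\Psi=\frac{u^2+\tu^2}{2s\ts}=\frac{q(s)\,\tilde q(\ts)}{2}\Big(\frac u\tu+\frac\tu u\Big)\,.
\end{equation}
From $d\ell=s\,q(s)^2\,ds$ and (\ref{first}) we find
\begin{equation}
\frac{s'}{s}=\frac1{u^2}\,,\qquad u\,u'=1-s\,v(s)\,,\label{su}
\end{equation}
and likewise with tildes. It follows that
\begin{equation}
z\,\tilde v(\ts)+\tz\,v(s)=\frac{2-uu'-\tu\tu'}{s\ts}\,,\qquad
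\Psi'=\frac{uu'+\tu\tu'}{s\ts}-\frac1{2s\ts}\Big(\frac u\tu+\frac\tu u\Big)^2\,.
\end{equation}
Adding these two equations gives
\begin{equation}
z\,\tilde v(\ts)+\tz\,v(s)=-\Psi'-\frac1{2s\ts}\Big(\frac u\tu-\frac\tu u\Big)^2\,.\label{square}
\end{equation}
As $\ell\to0$, both $u^2$ and $\tu^2$ are asymptotic to $2\ell$, so $\Psi\to Q\tQ$. The left-hand side of (\ref{square}) is integrable on $(0,\Lambda)$, because $v$ and $\tilde v$ are bounded. We integrate (\ref{square}) from $0$ to $\ell_0<\Lambda$, use $\Psi(\ell_0)\ge0$, and let $\ell_0\to\Lambda$. Since $\sum_jB_{ij}p_j=v_i-\mu\le v_i$, and likewise with tildes, the result implies
\begin{equation}
J_i\le Q_i\tQ_i-R_i\,,\qquad R_i\equiv\int_0^{\Lambda_i}\Big(\frac{u_i}{\tu_i}-\frac{\tu_i}{u_i}\Big)^2\frac{d\ell}{2s_i\ts_i}\ \ge0\,.\label{Jlow}
\end{equation}
If $Q_i\tQ_i=0$ then $\Lambda_i=0$, and (\ref{Jlow}) holds with $J_i=R_i=0$.

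Combining (\ref{force2}), (\ref{id}) and (\ref{Jlow}), we obtain
\begin{equation}
\cF+\frac{\mu\tm}{\kappa^2}+\mu\tE+\tm E\ \ge\ \sum_iR_i-\sum_{i\ne j}B_{ij}K_{ij}\,.\label{lower}
\end{equation}
By (\ref{Klow}), the right-hand side is at least $-b_+E\tE$. This is the lower bound in (\ref{thermal}).

\subsection{The upper bound}\label{uppersec}

Now take $C_{ij}=B_{ij}+b_-$. All entries of this matrix are non-negative, and its diagonal entries are positive. The profiles $q_i$ need not be monotonic, but they become so after multiplication by a common factor. We choose
\begin{equation}
\zeta_i=\chi\,q_i\,,\qquad \chi(\tau)=\exp\Big(-b_-\int_0^\tau\sum_jp_j\,d\tau'\Big)\le1\,,
\end{equation}
and similarly for the second black hole. (If $Q_i=0$ then $\zeta_i\equiv0$.) By (\ref{first}),
\begin{equation}
\dot\zeta_i=-\Big(\sum_jC_{ij}\,p_j+\mu\Big)\zeta_i\,,\qquad \dot\ell_i=\frac{\zeta_i}{\chi^2}\,.\label{zetadot}
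\end{equation}
For $Q_i>0$, the function $\zeta_i$ therefore decreases strictly from $\zeta_i(0)=Q_i$. It tends to zero, since it is bounded by the square-integrable function $q_i$. Dividing the two equations (\ref{zetadot}) and using $\chi\le1$, we find
\begin{equation}
0<-z_i'\le\sum_jC_{ij}\,p_j(s_i)+\mu\qquad\hbox{for}\quad0<\ell<L_i\,.
\end{equation}
If $Q_i\tQ_i>0$, the product $z_i\tz_i$ falls from $Q_i\tQ_i$ to zero as $\ell$ runs from $0$ to $\Lambda_i$. Hence
\begin{equation}
Q_i\tQ_i=-\int_0^{\Lambda_i}(z_i\tz_i)'\,d\ell\ \le\ J_i+\tm E_i+\mu\tE_i\,.\label{Jup}
\end{equation}
The inequality is trivial if $Q_i\tQ_i=0$. From (\ref{force2}), (\ref{id}) and (\ref{Jup}) we get
\begin{equation}
\cF+\frac{\mu\tm}{\kappa^2}\ \le\ b_-E\tE-\sum_{i\ne j}C_{ij}K_{ij}\,.\label{upper}
\end{equation}

It remains to show that $K_{ij}\ge0$ for the present weights. This time the integrand can change sign. We split $\Omega_{ij}$ at $\ell=\Lambda_i$.

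At a point of $\Omega_{ij}$ the value $s_i(\ell)$ is finite, so $\ell<L_i$. If also $\ell\ge\Lambda_i$, then $\ell\ge\tL_i$ and $\tz_i(\ell)=0$. On this part of $\Omega_{ij}$ the integrand is just $z_i(\ell)\tz_j(k)$, which is positive.

For $\ell<\Lambda_i$, define
\begin{equation}
g(\ell)=\ell_j(s_i(\ell))\,,\qquad\tilde g(\ell)=\tilde\ell_j(\ts_i(\ell))\,,\qquad h=\max(\tilde g-g,\,0)\,.
\end{equation}
The section of $\Omega_{ij}$ at fixed $\ell$ is the interval $g(\ell)<k<\tilde g(\ell)$, whose length is $h(\ell)$. Because $\chi$ is the same for all the fields, (\ref{zetadot}) gives
\begin{equation}
z_i\,g'=\zeta_j(s_i)\,,\qquad\tz_i\,\tilde g'=\tilde\zeta_j(\ts_i)\,.\label{gprime}
\end{equation}
On the section we have $s_j(k)>s_i(\ell)$ and $\ts_j(k)<\ts_i(\ell)$. Since $\zeta_j$ and $\tilde\zeta_j$ are non-increasing, this implies $z_j(k)\le z_i\,g'$ and $\tz_j(k)\ge\tz_i\,\tilde g'$. The integral over $k$ in (\ref{Kdef}) is therefore at least
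\begin{equation}
z_i\tz_i\,(\tilde g'-g')\,h=\tfrac12\,z_i\tz_i\,(h^2)'\,.
\end{equation}
The function $h^2$ is continuously differentiable, and it vanishes at $\ell=0$. We integrate by parts on $(0,\ell_0)$, discard the non-negative boundary term at $\ell_0$, and let $\ell_0\to\Lambda_i$. Adding the two parts of $\Omega_{ij}$, we find
\begin{equation}
K_{ij}\ \ge\ \frac12\int_0^{\Lambda_i}h^2\,\big|(z_i\tz_i)'\big|\,d\ell+\iint_{\Omega_{ij}\cap\{\ell\ge\Lambda_i\}}z_i(\ell)\,\tz_j(k)\,d\ell\,dk\ \ge\ 0\,.\label{Kup}
\end{equation}
With (\ref{upper}), this gives the upper bound in (\ref{thermal}) and completes the proof of statement (3).

\subsection{Force between extremal black holes}

When $\mu=\tm=0$ we have $E=\frac12M$ and $\tE=\frac12\tM$, so (\ref{thermal}) becomes (\ref{main}).

To see that (\ref{main}) cannot be improved, let the first black hole carry only the charge $Q_i$, and the second only $\tQ_j$, with $j\ne i$. Then (\ref{force2}) gives
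\begin{equation}
\frac{4\cF}{M\tM}=-B_{ij}\,.
\end{equation}
Two identical extremal black holes give the value zero. By the definition (\ref{Bdef}), both $-b_+$ and $b_-$ are among these values. This proves statement (1).

\subsection{Pairs with vanishing force}\label{zerosec}

We continue to take $\mu=\tm=0$, and turn to statement (2).

Suppose that the fields are divided into groups, with $B_{ij}=0$ whenever $i$ and $j$ belong to different groups. By (\ref{first}), the extremal solution that carries the charges of just one group lies in the span of that group's $\alpha_i$. These spans are mutually orthogonal, so the sum of the solutions is the solution that carries all the charges. Both $M$ and $\cF$ are then sums over the groups.

Now assume (\ref{zero}). Discard the fields with $Q_i=\tQ_i=0$, and group the others by the value of
\begin{equation}
\lambda_i=\tQ_i/Q_i\in[0,\infty]\,.
\end{equation}
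Condition (\ref{zero}) says that $B_{ij}=0$ between different groups. Within a group, one charge vector is a non-negative multiple of the other. If $y(\tau)$ has charges $Q$ then $y(\lambda\tau)$ has charges $\lambda Q$, so each group contributes a multiple of an extremal self-force. Hence $\cF=0$.

Conversely, assume that (\ref{zero}) fails. Then there is a pair with $B_{ij}\ne0$ and $Q_i\tQ_j>\tQ_iQ_j$. In particular $Q_i>0$, $\tQ_j>0$ and $\lambda_i<\lambda_j$. There are two cases to consider.
\begin{itemize}
\item \underline{$b_-=0$:} Here $C_{ij}=B_{ij}>0$, and by (\ref{upper}) it suffices to show that $K_{ij}>0$ for the weights of section \ref{uppersec}. If $\tQ_i>0$, then (\ref{gprime}) gives
\begin{equation}
\tilde g'(0)-g'(0)=\tQ_j/\tQ_i-Q_j/Q_i>0\,.
\end{equation}
Thus $h>0$ for small $\ell$, and the first term in (\ref{Kup}) is positive. If $\tQ_i=0$, then $\Lambda_i=0$ and $\ts_i\equiv\infty$. For every $k<\tL_j$, the point $(\ell,k)$ lies in $\Omega_{ij}$ once $\ell$ is small enough, so the second term in (\ref{Kup}) is positive. In both situations $\cF<0$.

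\item \underline{$b_+=0$:} Here $B_{ij}<0$, and we use the weights of section \ref{lowersec}. Suppose that $\cF=0$. Then (\ref{lower}) forces $R_i=R_j=K_{ij}=0$. If $\tQ_i>0$, the vanishing of $R_i$ means that $u_i=\tu_i$. By (\ref{su}) the ratio $s_i/\ts_i$ is then constant, and the limit $\ell\to0$ shows that it equals $\lambda_i$. Therefore $\tL_i=L_i$ and $\ts_i=s_i/\lambda_i$ on $(0,L_i)$. The last formula also holds if $\tQ_i=0$, when both sides are infinite. In the same way $s_j=\lambda_j\ts_j$ on $(0,\tL_j)$. It follows that
\begin{equation}
\Omega_{ij}=\big\{(\ell,k):\ \ell<L_i\,,\ \ k<\tL_j\,,\ \ \lambda_i<s_i(\ell)/\ts_j(k)<\lambda_j\big\}\,.
\end{equation}
This set is open, and it is non-empty because $s_i$ and $\ts_j$ take all positive values. The integrand of $K_{ij}$ is strictly positive on it, which contradicts $K_{ij}=0$. Hence $\cF>0$.
\end{itemize}

This proves statement (2). It can be pictured using the graph that joins $i$ to $j$ when $B_{ij}\ne0$. Remove the vertices at which both black holes are uncharged. The force then vanishes exactly when the two charge vectors are proportional on each remaining connected component.

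\subsection{Force between non-extremal black holes}

If $b_-=0$, the upper bound in (\ref{thermal}) reads
\begin{equation}
\cF\ \le\ -\frac{D-2}{2(D-3)}\;TS\;\widetilde T\widetilde S\ =\ -\sqrt{\cF_{\rm self}\,\widetilde\cF_{\rm self}}\,,\label{geom}
\end{equation}
where $\cF_{\rm self}=-\mu^2/\kappa^2$ and $\widetilde\cF_{\rm self}=-\tm^2/\kappa^2$ are the two self-forces. Identical black holes saturate this inequality. Together with statement (1), it shows that a theory (\ref{lag}) contains a repelling pair of static black holes, of whatever temperatures, if and only if some $B_{ij}$ is negative.

The lower bound in (\ref{thermal}) is attained for all $\mu$ and $\tm$ when $b_+>0$, by two single-charge black holes with $B_{ij}=b_+$. In any theory it is attained when one black hole is neutral. We do not claim that the upper bound is optimal away from extremality when $b_->0$.

\subsection{Examples}

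\begin{itemize}
\item \underline{EMD dyons:} The theory of \cite{ccps2} corresponds to $D=4$ with dilaton vectors $\pm a$, so $B_{12}=1-a^2$. For $a^2\ne1$, two extremal dyons with non-proportional charges obey
\begin{equation}
0<\frac{\cF}{a^2-1}\le\frac14\,M\tM\,.
\end{equation}
The first inequality is the sign rule of \cite{ccps2,zhou}. The second is saturated by a purely electric and a purely magnetic black hole. For $a^2\le1$, (\ref{geom}) shows in addition that no two dyons repel at any temperatures.

\item \underline{One dilaton and $N$ Maxwell fields:} Here $B_{ij}=a_ia_j+\kappa^2$. For $N=2$ we recover the rule of \cite{ccps4,zhou}, with no restriction on the signs of the couplings. For general $N$, a repelling pair exists exactly when the largest and smallest couplings obey $a_{\max}\,a_{\min}<-\kappa^2$.

\item \underline{Toda black holes:} Suppose that $2B_{ij}/B_{jj}$ is the Cartan matrix of a simple Lie algebra, as in \cite{ly,rank2}. Then $b_+=0$, and the graph of section \ref{zerosec} is that of the Dynkin diagram, which is connected. Any two extremal black holes with positive, non-proportional charges therefore repel. For $SL(4,\R)$ this proves the expectation of \cite{ccps1}. In that case, if vanishing charges are allowed, (\ref{zero}) shows that the force is zero exactly when the charge vectors are proportional or $Q_2=\tQ_2=0$.
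\end{itemize}

\section{Binding Energy}

Let $M(Q)$ be the mass of the extremal black hole with charges $Q_i$. Following \cite{ccps2}, we call
\begin{equation}
\Delta M=M(Q+\tQ)-M(Q)-M(\tQ)
\end{equation}
the binding energy. In \cite{ccps2,zhou} its sign was determined separately from that of the force, and the two were found to agree. We shall derive one from the other.

\subsection{Binding energy as an integral of the force}

For $x\in\R^{n+1}$ define the rescaled charges $Q_i(x)=Q_i\,e^{\alpha_i\cdot x}$, and let
\begin{equation}
W_Q(x)=\tfrac12M(Q(x))\,.\label{Wdef}
\end{equation}
This is the fake superpotential \cite{cd}, with the redshift factor included. We show in the appendix that it is continuously differentiable, with
\begin{equation}
W_Q=\sum_iE_i\,,\qquad\nabla W_Q=\sum_iE_i\,\alpha_i=\big(\tfrac12\kappa M,\Sigma\big)\,,\label{gradW}
\end{equation}
where the right-hand sides are evaluated for the charges $Q(x)$. The constraint in (\ref{eom}) and the definition (\ref{force}) become
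\begin{equation}
|\nabla W_Q|^2=|Q(x)|^2\,,\qquad\cF\big(Q(x),\tQ(x)\big)=Q(x)\cdot\tQ(x)-\nabla W_Q\cdot\nabla W_{\tQ}\,.
\end{equation}
Consequently the two functions
\begin{equation}
Y=W_{Q+\tQ}-W_Q-W_{\tQ}\,,\qquad Z=\tfrac12\big(W_{Q+\tQ}+W_Q+W_{\tQ}\big)
\end{equation}
satisfy
\begin{equation}
\nabla Z\cdot\nabla Y=\cF\big(Q(x),\tQ(x)\big)\,.\label{transport}
\end{equation}

Let $x(\sigma)$ be a solution of $dx/d\sigma=-\nabla Z$ with $x(0)=0$. It exists locally because $\nabla Z$ is continuous. From (\ref{gradW}) we have
\begin{equation}
\kappa Z\le|\nabla Z|\le Z\,\max_i|\alpha_i|\,.
\end{equation}
Since $Z$ decreases along the curve, the second inequality bounds the speed, and the curve extends to all $\sigma\ge0$. The first gives $dZ/d\sigma\le-\kappa^2Z^2$, so $Z\to0$. As $|Y|\le2Z$, we also have $Y\to0$. Integrating (\ref{transport}) along the curve, and using $\Delta M=2Y(0)$, we arrive at
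\begin{equation}
\Delta M=2\int_0^\infty\cF\big(Q(x(\sigma)),\tQ(x(\sigma))\big)\,d\sigma\,.\label{binding}
\end{equation}
This holds for arbitrary dilaton vectors.

Condition (\ref{zero}) is unchanged by the rescaling $(Q,\tQ)\to(Q(x),\tQ(x))$. If $b_+=0$ or $b_-=0$, statements (1) and (2) therefore show that the integrand has the same sign along the whole curve. Hence
\begin{equation}
{\rm sgn}\,\Delta M={\rm sgn}\,\cF\label{signs}
\end{equation}
for every extremal pair in these theories, which proves statement (4).

The function $M(Q)$ is homogeneous of degree one. It follows that it is a convex function on the non-negative charges when $b_-=0$, and a concave function when $b_+=0$.\footnote{We use the standard terminology for functions. In \cite{ccps2} the words refer to the shape of the mass surface, and are interchanged.} These conditions are also necessary, as one sees by applying (\ref{signs}) to the truncation to any two of the Maxwell fields.

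\subsection{Couplings of mixed sign}

When $b_+$ and $b_-$ are both positive, (\ref{signs}) can fail. Take $D=4$, with two dilatons and four Maxwell fields, and
\begin{equation}
\vec a_1=(1,2)\,,\qquad\vec a_2=(1,-2)\,,\qquad\vec a_3=\vec a_4=(-1,0)\,.
\end{equation}
Then $B_{12}=-2$ and $B_{34}=2$, while $B_{ij}=0$ between the groups $\{1,2\}$ and $\{3,4\}$. By section \ref{zerosec}, the two groups contribute additively to $\cF$ and to $\Delta M$.

A single extremal charge has the solution $y=-\alpha_iB_{ii}^{-1}\log(1+\sqrt{B_{ii}}\,Q_i\tau)$, for which $E_i=Q_i/\sqrt{B_{ii}}$. Fields 3 and 4 enter (\ref{eom}) only through $Q_3^2+Q_4^2$, so they act there as a single field. Choose
\begin{equation}
Q=(1,0,\lambda,0)\,,\qquad\tQ=(0,1,0,\lambda^{-1})\,.
\end{equation}
Since $B_{11}=B_{22}=6$ and $B_{33}=B_{44}=2$, we find
\begin{equation}
\cF=\tfrac13-1\,,\qquad\Delta M=\delta+\sqrt2\,\Big(\sqrt{\lambda^2+\lambda^{-2}}-\lambda-\lambda^{-1}\Big)\,.
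\end{equation}
Here $\delta$ is the contribution of the first group. It is independent of $\lambda$, and it is positive by (\ref{signs}). The second term tends to zero as $\lambda\to\infty$. For large $\lambda$ the black holes therefore attract, although $\Delta M>0$. Thus a mismatch between the two signs, observed in \cite{ccps3} in the presence of an axion, can also occur with dilatons alone.

\section{Conclusions}

We have found the largest and smallest values of the force between extremal black holes, per unit product of their masses, in every theory of the form (\ref{lag}). Although the mass function is not known in general, the extreme values are already attained by black holes that each carry a single charge. For extremal black holes with like charges, the theories fall into the following classes:
\begin{align}
B_{ij}\ge0\ \hbox{ for all } i\ne j\quad&\Longleftrightarrow\quad\cF\le0\ \hbox{ always}\quad\Longleftrightarrow\quad\Delta M\le0\ \hbox{ always}\,,\\
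B_{ij}\le0\ \hbox{ for all } i\ne j\quad&\Longleftrightarrow\quad\cF\ge0\ \hbox{ always}\quad\Longleftrightarrow\quad\Delta M\ge0\ \hbox{ always}\,.
\end{align}
The two classes meet when $B$ is diagonal, which is the familiar no-force case. Every theory outside these classes contains both attracting and repelling pairs. In the first class, repulsion is excluded at all temperatures.

The strong form of the Repulsive Force Conjecture \cite{hrr} asks for multi-particle states in which no two constituents attract. In the second class, any collection of extremal black holes with like charges has this property at the two-derivative level. In the first class, a collection of static black holes with like charges has it, self-forces included, only if all are extremal and each pair obeys (\ref{zero}).

Our results concern the leading force at large separation, and they rely on the gauge kinetic matrix being diagonal and exponential in the scalars. It would be interesting to find a version of (\ref{id}) that allows for axions or kinetic mixing. Another open problem is to find the optimal upper bound at finite temperature in the theories that admit repulsion.

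\appendix

\section{The Radial Boundary Value Problem}

The facts used in sections 2 and 5 follow from standard convexity arguments, which we include for completeness.

\medskip
\noindent\underline{Existence.} Fix $Q_i$ and $\mu\ge0$, and consider the functional
\begin{equation}
I[y]=\frac12\int_0^\infty\Big(\big|\dot y+\tfrac\mu\kappa\,e_0\big|^2+\sum_iQ_i^2\,e^{2\alpha_i\cdot y}\Big)\,d\tau
\end{equation}
on locally absolutely continuous paths with $y(0)=0$. It is finite for $y=-\kappa^{-1}\big(\mu\tau+\log(1+\tau)\big)e_0$. Along a minimising sequence, $\dot y+\mu e_0/\kappa$ is bounded in $L^2$. We pass to a subsequence on which it converges weakly, so that $y$ converges pointwise. By weak lower semicontinuity of the norm and Fatou's lemma, the limit is a minimiser.

Compactly supported variations show that the minimiser obeys the first equation in (\ref{eom}). Since $\sum_iq_i^2$ is integrable, $\dot y$ has a limit, and the finiteness of $I$ fixes that limit to be the one in (\ref{bc}). The quantity $|\dot y|^2-\sum_iq_i^2$ is conserved. Evaluating it along a sequence $\tau\to\infty$ on which $\sum_iq_i^2\to0$ gives the constraint in (\ref{eom}). If $\mu>0$, then (\ref{first}) shows that the $q_i$ decay exponentially, so the dilatons and the area have finite limits at the horizon.

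\medskip
\noindent\underline{Uniqueness and the extremal limit.} Let $\eta$ be the difference of two solutions with the same charges, and with parameters $\mu_1$ and $\mu_2$. The exponential is an increasing function, so (\ref{eom}) gives $\eta\cdot\ddot\eta\ge0$. With the Cauchy-Schwarz inequality, this shows that $(|\eta|^2+\epsilon)^{1/2}$ is convex for every $\epsilon>0$. Hence $|\eta|$ is convex. Since $\eta(0)=0$, the ratio $|\eta|/\tau$ is non-decreasing, and (\ref{bc}) yields
\begin{equation}
|\eta(\tau)|\le\frac{|\mu_1-\mu_2|}{\kappa}\,\tau\,,\qquad|\dot\eta(0)|\le\frac{|\mu_1-\mu_2|}{\kappa}\,.
\end{equation}
Taking $\mu_1=\mu_2$ gives uniqueness. Taking $\mu_2=0$ shows that the fields, the mass and the scalar charges tend to their extremal values as $\mu_1\to0$.

\medskip
\noindent\underline{Differentiability.} Set $\mu=0$. By the constraint, the minimum of $I$ is $\sum_iE_i=\frac12M$. Shifting a path by a constant vector $x$ has the same effect on $I$ as replacing $Q$ by $Q(x)$. The function (\ref{Wdef}) is therefore
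\begin{equation}
W_Q(x)=\min\{I[y]:\ y(0)=x\}\,.
\end{equation}
It is finite, and it is convex in $x$ because $I$ is convex in $y$. Using the minimiser at $x$, shifted by $\xi$, as a trial path at $x+\xi$ gives
\begin{equation}
W_Q(x+\xi)\le W_Q(x)+\frac12\sum_iE_i\,\big(e^{2\alpha_i\cdot\xi}-1\big)\,,
\end{equation}
with the $E_i$ evaluated for the charges $Q(x)$. Any subgradient $\gamma$ of $W_Q$ at $x$ thus obeys $\gamma\cdot\xi\le\sum_iE_i\,\alpha_i\cdot\xi+O(|\xi|^2)$ for all small $\xi$, and so $\gamma=\sum_iE_i\alpha_i$. A finite convex function on $\R^{n+1}$ with a unique subgradient at every point is continuously differentiable \cite[Section 25]{rock}. This proves (\ref{gradW}). Its scalar components are the relation between the scalar charges and the moduli dependence of the mass found in \cite{gkk}.

\end{document}
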